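\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{List Supermodular Coloring under a Harmonic Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borodin, Kostochka and Woodall proved a local form of Galvin's theorem on list edge coloring, and Yokoi extended it to supermodular coloring. We shorten the lists further in two ways. First, we give an exact theorem that contains Yokoi's and can be stronger by an unbounded factor. Second, suppose that every set $X$ that must receive $g(X)$ colors contains $g(X)$ elements $u$ whose weights satisfy $\sum 1/w(u)\le 1$. We prove that lists of $(1+\eps)w(u)+O_\eps(1)$ colors then suffice. The harmonic condition is necessary for any local criterion that extends Galvin's theorem, and the error term cannot be omitted.
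\end{abstract}

\section{Introduction}
In a {\em list edge coloring} of a multigraph, each edge receives a color from its own list, and edges with a common end receive different colors. Galvin \cite{Galvin} showed that a bipartite multigraph has such a coloring whenever all lists are as long as the maximum degree. The maximum degree can be replaced by a local quantity.

\begin{theorem}[Borodin, Kostochka and Woodall \cite{BKW}]\label{thm:BKW}
A bipartite multigraph has a list edge coloring if the list of each edge $st$ has at least $\max\{\deg(s),\deg(t)\}$ colors.
\end{theorem}

Iwata and Yokoi \cite{IY} carried Galvin's theorem over to the supermodular colorings of Schrijver \cite{Schrijver}, and Yokoi \cite{Yokoi} did the same for Theorem~\ref{thm:BKW}. We recall the setting.

Let $U$ be a finite set, let $\F\subseteq 2^U$, and write $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. A function $g:\F\to\Z$ is {\em intersecting-supermodular} if, whenever $X,Y\in\F$ have a common element, $X\cap Y$ and $X\cup Y$ belong to $\F$ and $g(X)+g(Y)\le g(X\cap Y)+g(X\cup Y)$. A map on $U$ {\em dominates} $g$ if it takes at least $g(X)$ distinct values on each $X\in\F$. Throughout, $g_1:\F_1\to\Z$ and $g_2:\F_2\to\Z$ are intersecting-supermodular functions on $U$. Given lists $L(u)$, a {\em list supermodular coloring} for $(g_1,g_2,L)$ is a map $\phi$ with $\phi(u)\in L(u)$ for all $u$ that dominates $g_1$ and $g_2$. List edge coloring of a bipartite multigraph is the case in which $\F_1$ and $\F_2$ consist of the stars of the two vertex classes and $g_i(X)=|X|$.

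A set $X\in\F$ is {\em effective} for $g$ if $g(X)\ge2$ and $g(X')<g(X)$ for every $X'\in\F$ with $X'\subsetneq X$. Let $d[g](u)$ be the largest value of $g$ on an effective set containing $u$, and let $d[g](u)=1$ if there is no such set.

\begin{theorem}[Yokoi \cite{Yokoi}]\label{thm:Y}
Suppose that $|X|\ge g_i(X)$ for all $i\in\{1,2\}$ and $X\in\F_i$. If $|L(u)|\ge\max\{d[g_1](u),d[g_2](u)\}$ for all $u\in U$, then $(g_1,g_2,L)$ has a list supermodular coloring.
\end{theorem}

The function $d[g]$ is constant on each maximal effective set. We ask how short the lists can be if their lengths may vary inside such a set. Our first answer is exact.

\begin{theorem}\label{thm:exact}
Let $Z\subseteq U$ and $\ell_1,\ell_2:Z\to\N$. Suppose that, for all $i\in\{1,2\}$ and $X\in\F_i$,
\begin{equation}\label{eq:star}
|\{z\in X\cap Z\mid \ell_i(z)>k\}|\ge g_i(X)-k\qquad\text{for every integer }k\ge|X\setminus Z|.
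\end{equation}
If $|L(z)|\ge\ell_1(z)+\ell_2(z)-1$ for $z\in Z$ and $|L(u)|\ge\max\{d[g_1](u),d[g_2](u)\}$ for $u\notin Z$, then $(g_1,g_2,L)$ has a list supermodular coloring.
\end{theorem}

The case $Z=\emptyset$ is Theorem~\ref{thm:Y}. More generally, let $\ell_1,\ell_2:U\to\N$ be such that each $X\in\F_i$ contains at least $g_i(X)$ elements with $\ell_i(u)\ge g_i(X)$. Then \eqref{eq:star} holds for every $Z$, so lists of length
\[\min\bigl\{\max\{d[g_1](u),d[g_2](u)\},\ \ell_1(u)+\ell_2(u)-1\bigr\}\]
suffice. For example, let $U=\{y_1,\dots,y_n,z_1,\dots,z_n\}$ with $n\ge4$. Let $g_i$ take the value $n$ on $U$ and the value $2$ on the pairs of a perfect matching, depending on $i$, between the $y_j$ and the $z_j$. Theorem~\ref{thm:Y} asks for $n$ colors in every list. With $\ell_i(y_j)=n$ and $\ell_i(z_j)=2$, we need only $3$ colors for each $z_j$.

Our second answer is asymptotically optimal. We call $w:U\to\R_{>0}$ {\em admissible} for $g$ if every $X\in\F$ has a subset $Y$ with
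\[|Y|\ge g(X)\qquad\text{and}\qquad\sum_{u\in Y}\frac1{w(u)}\le1 .\]

\begin{theorem}[\bf Main Theorem]\label{thm:main}
For every $\eps\in(0,1)$ there is a constant $C_\eps=O(\eps^{-23})$ with the following property. If $w$ is admissible for both $g_1$ and $g_2$, and
\[|L(u)|\ge(1+\eps)\,w(u)+C_\eps\qquad(u\in U),\]
then $(g_1,g_2,L)$ has a list supermodular coloring.
\end{theorem}

The constant does not depend on $U$, $g_1$, $g_2$ or $w$. The list length in Theorem~\ref{thm:Y} is one admissible function, because every $X$ with $g_i(X)\ge2$ contains an effective set of value at least $g_i(X)$. Other admissible functions can be far smaller on many elements, even in a bipartite graph. Taking $w(u)=(1-\eps)|L(u)|$ gives the following form.

\begin{corollary}\label{cor:main}
Suppose that every list has at least $C_\eps/\eps^2$ colors, and that every $X\in\F_i$ $(i=1,2)$ contains at least $g_i(X)$ elements for which the numbers $1/|L(u)|$ sum to at most $1-\eps$. Then $(g_1,g_2,L)$ has a list supermodular coloring.
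\end{corollary}

Neither the hypothesis nor the error term of Theorem~\ref{thm:main} can be dispensed with.

\begin{theorem}\label{thm:sharp}
{\rm (a)} Let $g$ be intersecting-supermodular, and let $w$ be a function with values in $\N$ that is not admissible for $g$. Then there is an instance $(g_1,g_2,L)$ without a list supermodular coloring such that $(g_1,|L|)$ is a disjoint union of copies of $(g,w)$, the family $\F_2$ is a partition, and $|L(u)|=|X|=g_2(X)$ whenever $u\in X\in\F_2$.

{\rm (b)} For every $p\ge2$, there is a bipartite multigraph with lists of at least $p$ colors such that $\sum_{e\ni v}1/|L(e)|\le1$ at every vertex $v$, but no list edge coloring exists.
\end{theorem}

Consider any criterion that examines $g_1$ and $g_2$ separately, is closed under disjoint unions, and accepts the stars in Galvin's theorem. By (a), it can accept only admissible list lengths. Theorem~\ref{thm:main} attains this limit up to its error term, and by (b) the limit itself is unattainable. Because of the error term, Theorem~\ref{thm:main} recovers Theorem~\ref{thm:Y} only asymptotically; the literal strengthening is Theorem~\ref{thm:exact}. We do not know whether lists of $w(u)+O(1)$ colors always suffice.

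Conditions on the reciprocals of list lengths have been studied for graphs. Kahn \cite{Kahn} (see \cite[Theorem 2.11]{AEH}) proved that a multigraph of large maximum degree $\Delta$ has a list edge coloring if $(1/|L(e)|)_e$ lies in $1-\eps$ times the matching polytope and all lists have $\Omega(\Delta)$ colors. For simple graphs, Bonamy, Delcourt, Lang and Postle \cite{BDLP} lowered the last requirement to $\ln^{25}\Delta$. These results also cover nonbipartite graphs. For bipartite multigraphs, Corollary~\ref{cor:main} replaces that requirement by a constant. In other directions, Mizutani \cite{Mizutani} gave a supermodular version of Vizing's theorem, without lists, and Garami \cite{Garami} showed that Galvin's theorem does not extend to arbitrary pairs of matroids.

Like Yokoi, we use a proposition of Iwata and Yokoi to reduce list coloring to the construction of two auxiliary functions. For Theorem~\ref{thm:exact} we adapt Yokoi's induction. For Theorem~\ref{thm:main} we round a fractional solution. The rounding draws on the method of Beck and Fiala \cite{BF}, on uncrossing and counting at extreme points as in Jain \cite{Jain}, and on the idea of Karmarkar and Karp \cite{KK} of paying a constant each time the number of fractional variables halves. Constraints that are too small to bear this loss are satisfied beforehand with a theorem of Haxell \cite{Haxell}.

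Section~\ref{sec:key} reduces Theorems~\ref{thm:exact} and \ref{thm:main} to two key lemmas. Section~\ref{sec:blocks} introduces blocks and states their properties. Section~\ref{sec:round} uses these to prove the first key lemma, and Section~\ref{sec:blockproofs} verifies them. Section~\ref{sec:exact} proves the second key lemma, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Key Lemmas}\label{sec:key}
The lists enter our proofs only through the following result.

\begin{proposition}[Iwata and Yokoi {\cite[Proposition 3.2]{IY}}]\label{prop:IY}
Let $\pi_1,\pi_2:U\to\N$ dominate $g_1$ and $g_2$, respectively. If $|L(u)|\ge\pi_1(u)+\pi_2(u)-1$ for all $u$, then $(g_1,g_2,L)$ has a list supermodular coloring.
\end{proposition}

We replace domination by a counting condition. Call $a:U\to\Z$ {\em feasible} for $g$ if
\[|\{u\in X\mid a(u)>k\}|\ge g(X)-k\qquad\text{for all }X\in\F\text{ and all integers }k\ge0.\]
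The next lemma is a Hall-type statement in the spirit of Lov\'asz \cite{Lovasz} and Schrijver \cite{Schrijver}.

\begin{lemma}\label{lem:hall}
If $a:U\to\N$ is feasible for an intersecting-supermodular function $g$, then some $\pi:U\to\N$ with $\pi\le a$ dominates $g$.
\end{lemma}
\begin{proof}
We show by induction on $n\ge1$ that if $g\le n$, then $\pi$ can be chosen with values in $[n]$. For $n=1$ take $\pi\equiv1$. Let $n\ge2$, and let $P_1,\dots,P_m$ be the minimal members of $\F$ of value $n$. If $X\in\F$ meets $P_j$, then
\[g(X\cap P_j)\ge g(X)+n-g(X\cup P_j)\ge g(X).\]
In particular the $P_j$ are pairwise disjoint. By feasibility we can choose $u_j\in P_j$ with $a(u_j)\ge n$. Let $K=\{u_1,\dots,u_m\}$.

Put $\hat g(X)=g(X)-1$ if $X$ meets $K$, and $\hat g(X)=g(X)$ otherwise. The function $g'(Y)=\max\{\hat g(X)\mid X\in\F,\ X\setminus K=Y\}$ is intersecting-supermodular on $U\setminus K$ \cite[Claim 3.1]{Yokoi}, and $g'\le n-1$. If $u_j\in X$, then $(X\cap P_j)\setminus K$ has at least $g(X)-k-1$ elements with $a(u)>k$. Hence $a$ is feasible for $g'$. Apply the induction hypothesis to $g'$, and extend the resulting function by the value $n$ on $K$.
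\end{proof}

By Proposition~\ref{prop:IY} and Lemma~\ref{lem:hall}, Theorems~\ref{thm:main} and \ref{thm:exact} follow from the next two lemmas, respectively. For Theorem~\ref{thm:main}, take $q=\max\{2000,\lceil6/\eps\rceil\}$.

\begin{lemma}[\bf First Key Lemma]\label{lem:key}
Let $q\ge2000$ be an integer, and let $w$ be admissible for $g_1$ and $g_2$. Then there are $a_1,a_2:U\to\N$, feasible for $g_1$ and $g_2$ respectively, such that
\[a_1(u)+a_2(u)-1\le(1+6/q)\,w(u)+48q^{23}+5\qquad(u\in U).\]
\end{lemma}

\begin{lemma}[\bf Second Key Lemma]\label{lem:key2}
Let $Z\subseteq U$, and let $\ell_1,\ell_2:Z\to\Z$ satisfy \eqref{eq:star}. Then $\ell_1,\ell_2$ extend to functions $a_1,a_2$ on $U$, feasible for $g_1$ and $g_2$ respectively, such that every $u\notin Z$ satisfies $a_1(u),a_2(u)\in\N$ and
\[a_1(u)+a_2(u)-1\le\max\{d[g_1](u),d[g_2](u)\}.\]
\end{lemma}

\section{Blocks}\label{sec:blocks}
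In Sections~\ref{sec:blocks}--\ref{sec:blockproofs}, we fix $q$ and $w$ as in Lemma~\ref{lem:key} and put
\[T=q^2,\quad D=5q^5,\quad G=2q^3,\quad r=q^8,\quad \delta=4rT^2G,\quad c=3\delta r=24q^{23}.\]
For a vector $x\in\R^U$ we write $x(X)=\sum_{u\in X}x(u)$. We repeatedly use the standard uncrossing fact: if $h$ is intersecting-supermodular and $x(X)\ge h(X)$ on its domain, then two sets that attain equality and have a common element also attain it on their union and intersection. Thus the maximal sets attaining equality are pairwise disjoint.

The {\em thresholds} are the terms of the sequence that starts at $1$ and in which $k$ is followed by $k^+=\lceil(1+1/q)k\rceil$. Since $(1+1/q)^{T}\ge2^q>q$, an interval $[x,qx]$ contains at most $T$ thresholds. For a threshold $k$, let
\[V_k=\{u\mid k<w(u)\le qk\},\qquad \Lambda_k=\{u\mid w(u)>qk\}.\]
Each element belongs to $V_k$ for at most $T$ thresholds $k$. For $i\in\{1,2\}$, define the intersecting-supermodular function
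\[h_{i,k}(X)=g_i(X)-k-c-|X\cap\Lambda_k|\qquad(X\in\F_i).\]
Admissibility gives $\sum_{u\in X}\max\{0,1-x/w(u)\}\ge g_i(X)-x$ for every real $x\ge0$. The cases $x=k$ and $x=qk$ yield
\begin{equation}\label{eq:h}
\sum_{u\in X\cap V_k}\Bigl(1-\frac k{w(u)}\Bigr)\ge h_{i,k}(X)+c,\qquad h_{i,k}(X)<qk .
\end{equation}

Let $\tau_k(u)=1-\lfloor qk/w(u)\rfloor/q$ for $u\in V_k$, and $\tau_k(u)=0$ otherwise. By \eqref{eq:h}, $\tau_k(X)\ge h_{i,k}(X)$ for all $X\in\F_i$. Fix a minimal vector $z_{i,k}$ with entries in $\frac1q\Z$ such that
\[0\le z_{i,k}\le\tau_k,\qquad z_{i,k}(X)\ge h_{i,k}(X)\quad(X\in\F_i).\]
A {\em block of $(i,k)$} is a maximal set $Q\in\F_i$ with $z_{i,k}(Q)=h_{i,k}(Q)>0$. Blocks of the same pair $(i,k)$ are disjoint, and there are finitely many blocks in all. A block is always considered together with its pair, and we write $h$ for $h_{i,k}$ when the pair is clear. Let $S_Q$ be the set of $u\in Q$ with $z_{i,k}(u)>0$. Then $S_Q\subseteq V_k$ and $|S_Q|\le q\,h(Q)$. Moreover,
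\begin{equation}\label{eq:pack}
h(X_1)+\dots+h(X_m)\le h(Q)\quad\text{for pairwise disjoint }X_1,\dots,X_m\in\F_i\text{ contained in }Q,
\end{equation}
because the left side is at most $z_{i,k}(Q)$. We call $Q$ {\em small} if $h(Q)<r$ and {\em large} otherwise.

We need two further properties, which are proved in Section~\ref{sec:blockproofs}. The first reduces all constraints to constraints inside blocks. Its last term will pay for a small relative loss in each block.

\begin{proposition}\label{prop:block}
Let $X\in\F_i$, let $Q_1,\dots,Q_m$ be the blocks of $(i,k)$ that meet $X$, and put $M=\sum_j h(Q_j)$. Then
\[\sum_{j=1}^m h(X\cap Q_j)\ge h(X)+\max\{0,M-qk\}.\]
\end{proposition}

The second says that the small blocks can be served by reserved elements, at little cost to the large blocks.

\begin{proposition}\label{prop:reserve}
There are disjoint sets $W_1,W_2\subseteq U$, with union $W$, such that:
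\begin{itemize}
\item[\rm (a)] if $Q$ is a small block of $(i,k)$, then $|X\cap V_k\cap W_i|\ge h(X)$ for all $X\in\F_i$ with $X\subseteq Q$;
\item[\rm (b)] if $Q$ is a large block, then $|W\cap S_Q|\le h(Q)/(2q^2)+1$.
\end{itemize}
\end{proposition}

\section{Proof of the First Key Lemma}\label{sec:round}
\subsection{The Rounding Procedure}
Each element $u$ will choose a {\em state} $j\in[q]$, which gives it the two {\em positions}
\[p_1(u,j)=\frac{(j+1)\,w(u)}q,\qquad p_2(u,j)=\frac{(q+2-j)\,w(u)}q.\]
We maintain a nonempty set $J_u\subseteq[q]$ of available states and a probability distribution $\mu_u$ on $J_u$. Initially $J_u=\{q\}$ for $u\in W_1$, $J_u=\{1\}$ for $u\in W_2$, and $J_u=[q]$ otherwise, and each $\mu_u$ is uniform. For a threshold $k$, let $J_u^{i,k}=\{j\in J_u\mid p_i(u,j)>k\}$ and
\[
y_{i,k}(u)=\begin{cases}
1&\text{if }J_u^{i,k}=J_u,\\
0&\text{if }J_u^{i,k}=\emptyset,\\
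(1-1/q)\,\mu_u(J_u^{i,k})&\text{otherwise.}
\end{cases}
\]
In the third case $u$ is {\em undecided at $(i,k)$}. The value $y_{i,k}(u)$ is nonincreasing in $k$, and it equals $1$ for $u\in\Lambda_k$. An element can be undecided only if
\begin{equation}\label{eq:window}
2w(u)/q\le k<(q+1)w(u)/q,
\end{equation}
so it is undecided at no more than $2T$ pairs $(i,k)$.

For a large block $Q$ of $(i,k)$, let $n_Q$ be the number of elements of $Q$ that are undecided at $(i,k)$. Let $s_Q$ be the least integer $s\ge0$ with $\max\{n_Q,1\}>2^{-s}Dh(Q)$, and define the {\em tolerance}
\[t_Q=|W\cap S_Q|+Ds_Q.\]
We have $s_Q\le\log_2(Dh(Q))+1$. Also, $1+D(\log_2(Dx)+1)\le x/(2q^2)$ for $x\ge q^8$ and $q\ge2000$. Proposition~\ref{prop:reserve}(b) and \eqref{eq:h} therefore give
\begin{equation}\label{eq:tol}
t_Q\le h(Q)/q^2<k/q .
\end{equation}
The procedure keeps the following invariant for every large block $Q$ of every pair $(i,k)$:
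\begin{equation}\label{eq:inv}
y_{i,k}(X)\ge g_i(X)-k-c-t_Q\qquad(X\in\F_i,\ X\subseteq Q).
\end{equation}

\begin{claim}\label{claim:init}
Initially, \eqref{eq:inv} holds even with $|W\cap S_Q|$ in place of $t_Q$.
\end{claim}
\begin{proof}
Let $u\in V_k\setminus W$ and $m=\lfloor qk/w(u)\rfloor\in[q-1]$. Then $|J_u^{i,k}|=q-m+1$, so
\[y_{i,k}(u)\ge(1-1/q)(q-m+1)/q\ge(q-m)/q=\tau_k(u)\ge z_{i,k}(u).\]
Hence $y_{i,k}(X)\ge|X\cap\Lambda_k|+z_{i,k}(X)-|W\cap S_Q|$, and $z_{i,k}(X)\ge h(X)$ gives the claim.
\end{proof}

Put $N=\sum_u(|J_u|-1)$. As long as $N\ge1$, we perform the following {\em round}. With the sets $J_u$ fixed, the inequalities \eqref{eq:inv} are linear in $\mu=(\mu_u)_u$, and they define a nonempty polytope $\Pi$ in a product of simplices. We replace $\mu$ by a vertex of $\Pi$, and then delete all states of probability zero. The deletion does not decrease any $y_{i,k}(u)$ or any $t_Q$, so \eqref{eq:inv} is preserved. The next claim, proved in Section~\ref{sec:count}, shows that each round decreases $N$.

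\begin{claim}\label{claim:vertex}
In every round, every vertex of $\Pi$ gives probability zero to some available state.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
At the end, each $u$ has a single state. Let $p_1(u)$ and $p_2(u)$ be its positions, and let $A_{i,k}=\{u\mid p_i(u)>k\}$. This set contains $\Lambda_k$, and $y_{i,k}$ is its indicator vector. For each block $Q$ of $(i,k)$ and each $X\in\F_i$ with $X\subseteq Q$, we have
\[|(X\cap A_{i,k})\setminus\Lambda_k|\ge h(X)-h(Q)/q^2 .\]
For large $Q$ this follows from \eqref{eq:tol} and \eqref{eq:inv}. For small $Q$ it follows from Proposition~\ref{prop:reserve}(a), since $p_i(u)>w(u)>k$ on $V_k\cap W_i$. Now let $X\in\F_i$ be arbitrary. Summing over the blocks that meet $X$ and using Proposition~\ref{prop:block}, we get
\begin{equation}\label{eq:final}
|X\cap A_{i,k}|\ge|X\cap\Lambda_k|+h(X)+\max\{0,M-qk\}-\frac M{q^2}\ge g_i(X)-c-\Bigl(1+\frac1q\Bigr)k .
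\end{equation}

Define $a_i(u)=c+2+\lceil(1+1/q)^2p_i(u)\rceil$. To check feasibility, let $m\ge0$ be an integer. If $m<c+2$, then $a_i>m$ everywhere, and admissibility gives $|X|\ge g_i(X)$. Otherwise, let $k$ be the largest threshold with $c+(1+1/q)k\le m$. Then
\[m<c+(1+1/q)k^+<c+2+(1+1/q)^2k,\]
so $a_i>m$ on $A_{i,k}$. By \eqref{eq:final}, each $X\in\F_i$ has at least $g_i(X)-m$ elements with $a_i(u)>m$. Finally, $p_1(u)+p_2(u)=(1+3/q)w(u)$, and hence
\[a_1(u)+a_2(u)-1\le2c+5+(1+1/q)^2(1+3/q)\,w(u)\le2c+5+(1+6/q)\,w(u).\qedhere\]
\end{proof}

\subsection{Counting Tight Constraints}\label{sec:count}
We prove Claim~\ref{claim:vertex}. Suppose that, in some round, a vertex $\mu$ of $\Pi$ is positive on all available states. A set $X\in\F_i$ is {\em tight at $(i,k)$} if it lies in a large block of $(i,k)$ and attains equality in \eqref{eq:inv}. An {\em atom at $(i,k)$} is a maximal such set that contains an element undecided at $(i,k)$. Atoms at the same pair are disjoint.

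\begin{claim}\label{claim:atoms}
There are at most $4TN/D$ atoms in total.
\end{claim}
\begin{proof}
By \eqref{eq:window}, $\sum_Qn_Q\le2TN$. It thus suffices to show that a large block $Q$ of $(i,k)$ with $n_Q\ge1$ contains at most $2n_Q/D$ atoms at $(i,k)$.

Suppose that $s_Q=0$. An atom $A$ satisfies $h(A)-t_Q=y_{i,k}(A)-|A\cap\Lambda_k|>0$, so $h(A)\ge1$. By \eqref{eq:pack}, there are at most $h(Q)<n_Q/D$ atoms.

Suppose that $s_Q\ge1$, and consider the start of the first round in which $s_Q$ had its present value. At that time \eqref{eq:inv} held with $t_Q-D$ in place of $t_Q$, by Claim~\ref{claim:init} or by the invariant of the preceding round. The set $B$ of elements of $Q$ that were then undecided at $(i,k)$ satisfies $|B|\le2^{1-s_Q}Dh(Q)<2n_Q$. Since then, $y_{i,k}(A)$ has dropped by at least $D$ for each atom $A\subseteq Q$. On $Q$, only the values at elements of $B$ have changed, each by at most $1$. So every atom in $Q$ contains at least $D$ elements of $B$.
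\end{proof}

A {\em gap} of $u$ is a pair $\nu$ of states $j<j'$ that are consecutive in $J_u$; gaps of different elements are regarded as different. Put $\theta_\nu=\mu_u(\{j',\dots,q\}\cap J_u)$. There are $N$ gaps, and the $\theta_\nu$ are affine coordinates for $\mu$. Define the positive numbers
\[v_1(\nu)=(1-1/q)\,\theta_\nu,\qquad v_2(\nu)=(1-1/q)(1-\theta_\nu).\]
If $u$ is undecided at $(i,k)$, then a unique gap $\nu$ of $u$ separates $J_u^{i,k}$ from the other states, and $y_{i,k}(u)=v_i(\nu)$. Let $\Gamma_{i,k}(X)$ be the set of these gaps over the undecided elements $u\in X$. Up to a nonzero factor, the normal vector of the constraint \eqref{eq:inv} for $X$ is the indicator vector of $\Gamma_{i,k}(X)$; we call it the {\em row} of $X$. If $X$ is tight, then $v_i(\Gamma_{i,k}(X))$ is an integer.

Since $\mu$ is a vertex with positive coordinates, the rows of the tight sets span $\R^N$. We bound their rank for each $i$ separately. Fix $i$ and omit it from the subscripts.

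\begin{claim}\label{claim:uncross}
Let $k<k'$ be thresholds. Suppose that $A$ is tight at $k$, that $Y$ is tight at $k'$, and that $A\cap Y\neq\emptyset$. Then there is a set $Y'\supseteq Y$, tight at $k'$, such that $\Gamma_k(A)\cap\Gamma_{k'}(U)\subseteq\Gamma_{k'}(Y')$ and the rows of $Y'$ and $Y$ differ by a difference of two rows of sets tight at $k$.
\end{claim}
\begin{proof}
Let $Q\supseteq A$ and $Q_1\supseteq Y$ be the large blocks at $k$ and $k'$, respectively. Let $Q_1,\dots,Q_m$ be all the blocks at $k'$ that meet $A$. Put $A'=A\cap Q_1$ and $O=A\setminus\bigcup_jQ_j$. Proposition~\ref{prop:block} at $k'$ gives
\[g(A)\le g(A')+\sum_{j\ge2}\bigl(g(A\cap Q_j)-k'-c\bigr)+|O\cap\Lambda_{k'}|.\]
By \eqref{eq:tol}, $t_Q<k'-k$. So \eqref{eq:inv} for $Q$ shows that the $j$th summand is strictly less than $y_k(A\cap Q_j)$. Also $|O\cap\Lambda_{k'}|\le y_k(O)$, with equality only if no element of $O$ is undecided at $k$. It follows that
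\[g(A)-y_k(A)\le g(A')-y_k(A').\]
As $A$ is tight and $A'$ satisfies \eqref{eq:inv}, equality holds. Hence $m=1$, the set $A'$ is tight at $k$, and $\Gamma_k(A')=\Gamma_k(A)$.

Let $Y'=A'\cup Y\subseteq Q_1$ and $\gamma=k+k'+2c+t_Q+t_{Q_1}$. Using supermodularity, \eqref{eq:inv} and $y_{k'}\le y_k$, we obtain
\begin{align*}
y_k(A')+y_{k'}(Y)&=g(A')+g(Y)-\gamma\le g(A'\cap Y)+g(Y')-\gamma\\
&\le y_k(A'\cap Y)+y_{k'}(Y')\le y_k(A')+y_{k'}(Y).
\end{align*}
Thus $A'\cap Y$ is tight at $k$, the set $Y'$ is tight at $k'$, and $y_k=y_{k'}$ on $A'\setminus Y$. Distinct gaps of one element have distinct values $v$, all in $(0,1)$, so $\Gamma_k(A'\setminus Y)=\Gamma_{k'}(A'\setminus Y)$. Therefore
\[\Gamma_{k'}(Y')\setminus\Gamma_{k'}(Y)=\Gamma_k(A')\setminus\Gamma_k(A'\cap Y).\]
Finally, every gap in $\Gamma_k(A)$ belongs to an element of $A'\subseteq Y'$, which gives the required inclusion.
\end{proof}

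For an atom $A$ at $k$ and a threshold $k'>k$, call $\Gamma_k(A)\cap\Gamma_{k'}(U)$ a {\em trace at $k'$} if it is nonempty. By \eqref{eq:window} this requires $k'\le qk$, so each atom has at most $T$ traces.

\begin{claim}\label{claim:rank}
If there are $\alpha_i$ atoms for the index $i$, then the rows of the tight sets for this index have rank at most $T\alpha_i+\sum_\nu v_i(\nu)$.
\end{claim}
\begin{proof}
Call a set $Y$ that is tight at $k$ {\em closed} if every trace at $k$ is contained in $\Gamma_k(Y)$ or disjoint from it. If $Y$ is not closed, Claim~\ref{claim:uncross} enlarges it to another tight set, and changes its row only by rows of sets tight at a smaller threshold. By induction on $k$, the rows of the closed sets span all rows of tight sets.

Let $\mathcal G_k$ be the family of the sets $\Gamma_k(Y)$ with $Y$ closed at $k$. If two members of $\mathcal G_k$ meet, then their union and intersection belong to $\mathcal G_k$, by uncrossing. Partition $\bigcup\mathcal G_k$ into {\em cells}, two gaps being in the same cell if they belong to the same members of $\mathcal G_k$. The rank we seek is at most the total number of cells.

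Each cell $E$ has $v(E)\ge1$. Indeed, let $H$ be the smallest member of $\mathcal G_k$ containing $E$. For $\nu\in H\setminus E$, the smallest member containing $\nu$ lies in $H$ and avoids $E$. So $H\setminus E$ is a union of members of $\mathcal G_k$, and the maximal members contained in $H\setminus E$ are disjoint. As $v$ is integral on every member, $v(E)$ is a positive integer.

A cell at $k$ that meets a trace at $k$ contains it, by closedness. Hence there are at most $T\alpha_i$ such cells over all thresholds. The remaining cells are pairwise disjoint, even for different thresholds. To see this, note that a cell at $k$ lies in $\Gamma_k(A)$ for some atom $A$ at $k$, so a gap that is also in a cell at $k'>k$ belongs to a trace at $k'$. Thus there are at most $\sum_\nu v(\nu)$ remaining cells.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:vertex}]
Every gap satisfies $v_1(\nu)+v_2(\nu)=1-1/q$. By Claims~\ref{claim:atoms} and \ref{claim:rank}, the rows of all tight sets have rank at most
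\[\frac{4T^2}{D}N+\Bigl(1-\frac1q\Bigr)N=\Bigl(1-\frac1{5q}\Bigr)N<N,\]
a contradiction.
\end{proof}

\section{Properties of Blocks}\label{sec:blockproofs}
\begin{proof}[\bf\em Proof of Proposition~\ref{prop:block}]
Let $X'=X\cup Q_1\cup\dots\cup Q_m$. The blocks are disjoint and each meets $X$. Adding them one at a time shows that $X'\in\F_i$ and
\[h(X')\ge h(X)+\sum_{j}\bigl(h(Q_j)-h(X\cap Q_j)\bigr).\]
By the minimality of $z_{i,k}$, every element of its support lies in a block. Hence $h(X')\le z_{i,k}(X')=M$. By \eqref{eq:h} we also have $h(X')<qk$. Therefore $\sum_jh(X\cap Q_j)\ge h(X)+M-\min\{M,qk\}$.
\end{proof}

To prove Proposition~\ref{prop:reserve}, partition $S_Q$, for each large block $Q$, into $\lceil|S_Q|/G\rceil$ {\em groups} of size at most $G$. An element lies in at most $2T$ groups. Call two elements {\em close} if they are equal or lie in a common group. Then each element is close to at most $2TG$ elements. A set is {\em scattered} if no two distinct elements of it are close. A {\em cover} of a block $Q$ of $(i,k)$ is a set $B\subseteq Q\cap V_k$ with $|B\cap X|\ge h(X)$ for all $X\in\F_i$ contained in $Q$.

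\begin{claim}\label{claim:cover}
For every small block $Q$ and every $Y\subseteq U$ with $|Y|\le2\delta r$, there is a scattered cover of $Q$ that avoids $Y$ and has fewer than $r$ elements.
\end{claim}
\begin{proof}
For $B\subseteq Q\cap V_k$, let $\operatorname{def}(B)$ be the maximum of $\sum_j(h(X_j)-|B\cap X_j|)$ over all families, possibly empty, of pairwise disjoint members $X_j\subseteq Q$ of $\F_i$. The set $B$ is a cover exactly when $\operatorname{def}(B)=0$. By \eqref{eq:pack}, $\operatorname{def}(\emptyset)<r$. Starting from $B=\emptyset$, we add elements one at a time, each time decreasing $\operatorname{def}(B)$.

Suppose that $\operatorname{def}(B)>0$ and $|B|<r$. Let $Y'$ consist of $Y$ and all elements close to an element of $B$. Then $|Y'|\le2\delta r+2TGr\le c$, so $(Q\cap V_k)\setminus Y'$ is a cover by \eqref{eq:h}. Let $B'$ be a minimal subset of it such that $B\cup B'$ is a cover. Every element of $B'$ lies in a member $X\subseteq Q$ of $\F_i$ with $|(B\cup B')\cap X|=h(X)$. The maximal such sets $X_j$ are disjoint, and so
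\[1\le|B'|=\sum_j\bigl(h(X_j)-|B\cap X_j|\bigr)\le\operatorname{def}(B).\]
For any $u\in B'$ we have $\operatorname{def}(B\cup\{u\})\le|B'|-1<\operatorname{def}(B)$. The set $B\cup\{u\}$ is still scattered and avoids $Y$.
\end{proof}

We use the following theorem of Haxell \cite{Haxell}. If a graph has maximum degree at most $\delta$, and its vertices are partitioned into classes of size at least $2\delta$, then some independent set contains one vertex from each class.

\begin{proof}[\bf\em Proof of Proposition~\ref{prop:reserve}]
By Claim~\ref{claim:cover}, each small block has $2\delta$ pairwise disjoint scattered covers, each with fewer than $r$ elements. Call them the {\em candidates} of that block. Form a graph with one vertex for each candidate of each small block. Join two vertices if an element of one candidate is close to an element of the other. An element lies in at most $2T$ candidates, so the maximum degree is at most $r\cdot2TG\cdot2T=\delta$. By Haxell's theorem, we can choose pairwise nonadjacent candidates, one for each small block.

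Let $W_i$ be the union of the candidates chosen for the small blocks with index $i$. Then $W_1\cap W_2=\emptyset$, and (a) holds. The set $W$ is scattered, so it meets each group at most once. Hence $|W\cap S_Q|\le\lceil q\,h(Q)/G\rceil\le h(Q)/(2q^2)+1$, which is (b).
\end{proof}

\section{Proof of the Second Key Lemma}\label{sec:exact}
We need two known facts. The first is from \cite[Section 3]{Yokoi}. For an intersecting-supermodular function $g$, the maximal effective sets are pairwise disjoint. Together with the singletons of the remaining elements, they form the {\em bunch partition} of $U$. If $P$ is a maximal effective set, then $d[g](u)=g(P)$ for all $u\in P$. Every $X\in\F$ with $g(X)\ge2$ contains an effective set of value at least $g(X)$.

The second is \cite[Lemma 3.1]{BKW}, stated for partitions as in \cite[Claim 4.2]{Yokoi}. Given two partitions of a nonempty finite set, there is a nonempty set $K$ that meets each part at most once and, after possibly interchanging the partitions, has the following property: if the part of $u$ in the first partition meets $K$, then so does its part in the second.

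\begin{proof}[Proof of Lemma~\ref{lem:key2}]
We use induction on $|U\setminus Z|$. If $Z=U$, then \eqref{eq:star} is feasibility. Otherwise, let $P_i(u)$ be the part of $u$ in the bunch partition by $g_i$, and write $d_i=d[g_i]$. Apply the second fact to the two bunch partitions restricted to $U\setminus Z$. We obtain a nonempty set $K\subseteq U\setminus Z$ such that $\kappa_i(u):=|P_i(u)\cap K|\le1$ for all $i$ and $u$. By symmetry we may assume that
\begin{equation}\label{eq:kappa}
\kappa_1(u)\le\kappa_2(u)\qquad(u\in U\setminus Z).
\end{equation}

For each nonempty $X\in\F_i$ that lies in a maximal effective set $P$ of $g_i$, put
\[\hat g_i(X)=\begin{cases}g_1(X)-|P\cap K|&(i=1),\\ g_2(X)-|X\cap K|&(i=2).\end{cases}\]
Let $g_i'(Y)$ be the maximum of $\hat g_i(X)$ over those $X$ with $X\setminus K=Y$, defined whenever such an $X$ exists. Two such sets $X$ with a common element lie in the same $P$, and there $\hat g_i-g_i$ is modular. So $g_i'$ is intersecting-supermodular on $U\setminus K$. Define $\ell_1'=\ell_1-\kappa_1$ and $\ell_2'=\ell_2$ on $Z$.

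These data satisfy \eqref{eq:star}. Indeed, let $\kappa=g_i(X)-\hat g_i(X)$, so that $\kappa\ge|X\cap K|$. If $k\ge|X\setminus(K\cup Z)|$, then $k+\kappa\ge|X\setminus Z|$, and
\[|\{z\in X\cap Z\mid\ell_i'(z)>k\}|\ge|\{z\in X\cap Z\mid\ell_i(z)>k+\kappa\}|\ge\hat g_i(X)-k .\]
Moreover, since $P$ is effective, $\hat g_i(X)\le g_i(P)-|P\cap K|$ for all $X\subseteq P$. An element outside the effective sets of $g_i$ lies in no set of the domain of $g_i'$. Consequently,
\begin{equation}\label{eq:drop}
d[g_i'](u)\le d_i(u)-\kappa_i(u)\qquad(u\in U\setminus K).
\end{equation}

Let $a_1',a_2'$ be given by the induction hypothesis, and define
\[
(a_1(u),a_2(u))=\begin{cases}(1,\ d_2(u))&(u\in K),\\ (a_1'(u)+\kappa_1(u),\ a_2'(u))&(u\notin K).\end{cases}
\]
These functions extend $\ell_1$ and $\ell_2$, and they are positive outside $Z$. The bound on $a_1+a_2-1$ is clear on $K$. On the rest of $U\setminus Z$, it follows from \eqref{eq:kappa} and \eqref{eq:drop}.

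It remains to check feasibility. For $k=0$, it follows from \eqref{eq:star} with $|X\setminus Z|$ in place of $k$. So let $1\le k<g_i(X)$. We may assume that $X$ is effective, and hence lies in a maximal effective set $P$. Again put $\kappa=g_i(X)-\hat g_i(X)\in\{0,1\}$.

If $i=1$, then $a_1=a_1'+\kappa$ on $X\setminus K$. This set has at least $\hat g_1(X)-(k-\kappa)=g_1(X)-k$ elements with $a_1'(u)>k-\kappa$, as required. If $i=2$, then $X\setminus K$ has at least $g_2(X)-\kappa-k$ elements with $a_2(u)>k$. In addition, $X\cap K$ has $\kappa$ elements, and on them $a_2(u)=g_2(P)\ge g_2(X)>k$.
\end{proof}

\section{Sharpness}\label{sec:sharp}
\begin{proof}[\bf\em Proof of Theorem~\ref{thm:sharp}(a)]
Let $n$ be a common multiple of the values of $w$, and let $g_1$ be the disjoint union of $n$ copies of $g$. Give each copy of $u$ the list $[w(u)]$. Partition the $n$ copies of each $u$ into sets of size $w(u)$. These sets form $\F_2$, with $g_2(X)=|X|$.

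Suppose that a list supermodular coloring exists. Then each color in $[w(u)]$ appears on exactly $n/w(u)$ copies of $u$. Let $X$ be in the domain of $g$, and let $k\ge0$ be an integer. Each copy of $X$ has at least $g(X)-k$ elements of color greater than $k$. Averaging over the copies gives
\[\sum_{u\in X}\max\{0,1-k/w(u)\}\ge g(X)-k.\]
The case $k=0$ shows that $|X|\ge g(X)$. If $g(X)\ge1$, let $Y$ consist of $g(X)$ elements of $X$ with the largest values of $w$, and take $k=\min_{u\in Y}w(u)$. The inequality becomes $\sum_{u\in Y}1/w(u)\le1$. Hence $w$ is admissible, a contradiction.
\end{proof}

\begin{proof}[\bf\em Proof of Theorem~\ref{thm:sharp}(b)]
Consider the bipartite multigraph with vertex classes $\{s,s'\}$ and $\{t,t',t^*\}$ and the following edges.
\begin{center}
\begin{tabular}{c|ccccc}
ends&$st^*$&$st'$&$st$&$s't'$&$s't$\\\hline
multiplicity&$1$&$p-1$&$1$&$1$&$p-1$\\
list&$[p(p+1)]$&$[p]$&$[p+1]$&$\{2,\dots,p\}\cup\{p+2\}$&$\{3,\dots,p+2\}$
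\end{tabular}
\end{center}
Take $p(p+1)$ copies of it that share only the vertex $t^*$. The reciprocals of the list lengths sum to $1$ at $t^*$ and at the copies of $s$, $s'$ and $t'$, and to less than $1$ at the copies of $t$.

In a list edge coloring, some copy of $st^*$ has color $1$. In that copy, the edges $st'$ use the colors $2,\dots,p$. This forces color $p+1$ on $st$ and color $p+2$ on $s't'$. Only the $p-2$ colors $3,\dots,p$ are then left for the $p-1$ parallel edges $s't$, a contradiction.
\end{proof}

\end{document}
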